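\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tQ}{\widetilde{\mathsf{Q}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
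\title[Irregular connections and root multiplicities]{Irregular connections on the Riemann sphere and root multiplicities of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study moduli spaces of irreducible meromorphic connections on trivial bundles over the Riemann sphere, with any number of unramified irregular singular points. For generic residues we determine the middle homology together with its intersection form. Its rank is a sum of root multiplicities of a symmetric Kac--Moody algebra, and the additive Deligne--Simpson problem is solvable exactly when this rank is positive. We also consider the smooth degeneration in which the exponents of the residues vanish. For data in the fundamental region we prove that it is a quiver variety if and only if at most one singular point is essentially irregular.
\end{abstract}

\section*{Introduction}

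Let us begin with Fuchsian systems. Crawley-Boevey \cite{C2} identified the moduli space of irreducible systems with prescribed residue classes with the regular part of a quiver variety. For generic eigenvalues this space is non-empty exactly when its dimension vector $\alpha$ is a root of the Kac--Moody algebra of the quiver. The Lie algebra knows more than this. By the theorem of Crawley-Boevey and Van den Bergh \cite{CV} on Kac's conjectures, the \emph{multiplicity} of $\alpha$ is the middle Betti number of the moduli space. Both statements persist when one unramified irregular singular point is allowed, since the moduli space is still a quiver variety \cite{Bo2,HY}.

For several irregular singular points the existence problem was solved by Hiroe \cite{H2}. He embedded the moduli space as an open subset in a quiver variety of a quiver $\sQ$, and gave a criterion in terms of roots of $\sQ$. The multiplicities of these roots, however, are not the Betti numbers. For the third Painlev\'e equation, $\alpha$ is the null root of type $A_3^{(1)}$ and has multiplicity $3$, while the moduli space has second Betti number $2$. In this paper we find a Kac--Moody algebra which gives the right answer for all unramified formal types.

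To state the result, let us fix Hukuhara--Turrittin--Levelt normal forms
\[
B_i=\mathrm{diag}\left(q_{[i,j]}(z^{-1})I_{n_{[i,j]}}+R_{[i,j]}z^{-1}\right)_{1\le j\le m_i}\qquad(i=0,\ldots,r)
\]
of size $n$. Here $q_{[i,1]},\ldots,q_{[i,m_i]}\in s^2\C[s]$ are distinct, $n_{[i,j]}>0$ and $R_{[i,j]}\in M(n_{[i,j]},\C)$. Let $\mathcal{O}_{B_i}$ be the set of polar parts of the conjugates of $B_i$ under $\mathrm{GL}(n,\C[\![z]\!])$. For $\bB=(B_0,\ldots,B_r)$ the moduli space is
\[
\fM(\bB):=\left\{(A_i)\in\prod_{i=0}^r\mathcal{O}_{B_i}\,\middle|\,
\begin{array}{c}\sum_i\mathrm{Res}\,A_i=0,\\ (A_i)\text{ is irreducible}\end{array}\right\}\Big/\mathrm{GL}(n,\C),
\]
where irreducible means that the coefficient matrices have no common invariant subspace other than $0$ and $\C^n$. This is the open de Rham space of Boalch \cite{Bo1}.

Set $d_i(j,j'):=\deg(q_{[i,j]}-q_{[i,j']})-2$ for $j\ne j'$. Write the minimal polynomial of $R_{[i,j]}$ as $\prod_{l=1}^{e_{[i,j]}}(s-\xi^{[i,j]}_l)$, and set
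\[
n_{[i,j,k]}:=\rank\prod_{l=1}^k\left(R_{[i,j]}-\xi^{[i,j]}_l\right)\qquad(1\le k<e_{[i,j]}).
\]

\begin{df}[lifted quiver]\label{lifted}
Put $\cJ:=\prod_{i=0}^r\{1,\ldots,m_i\}$. The vertices of $\tQ$ are the elements $\bj=(j_i)$ of $\cJ$ and the \emph{leg vertices} $[i,j,k]$, $1\le k<e_{[i,j]}$. Distinct $\bj,\bj'\in\cJ$ are joined by
\[
\sum_{i\,:\,j_i\ne j_i'}\bigl(d_i(j_i,j_i')+2\bigr)-2
\]
edges. One edge joins $\bj$ to each existing vertex $[i,j_i,1]$, and one edge joins $[i,j,k]$ to $[i,j,k+1]$. The orientation is arbitrary. A \emph{lift} of $\bB$ is a vector $\gamma\in(\Z_{\ge0})^{\tQ_0}$ with
\[
\sum_{\bj\,:\,j_i=j}\gamma_{\bj}=n_{[i,j]},\qquad\gamma_{[i,j,k]}=n_{[i,j,k]}\qquad\text{for all }i,j,k.
\]
We write $\mult\gamma$ for the multiplicity of $\gamma$ in the Kac--Moody algebra of $\tQ$, which is $0$ if $\gamma$ is not a root.
\end{df}

The root lattice of $\tQ$ is due to Hiroe \cite{H1}, and it serves in \cite[\S6]{H2} as a combinatorial device. Our main theorem says that its Lie algebra computes the topology of $\fM(\bB)$. Genericity below is the usual absence of partial trace relations among the $\xi^{[i,j]}_l$, see Definition \ref{generic}.

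\begin{thm}[see Theorem \ref{main} and Corollary \ref{nonempty}]\label{introA}
Suppose that $\bB$ is generic. Then $\fM(\bB)$ is non-empty if and only if some lift of $\bB$ is a root. In this case let $2d$ be its complex dimension. Then $H_{2d}(\fM(\bB),\Z)$ is free and
\[
\rank H_{2d}(\fM(\bB),\Z)=\sum_{\gamma\text{ a lift of }\bB}\mult\gamma .
\]
The intersection form is definite of sign $(-1)^d$. The resulting lattice is the orthogonal sum, over the lifts $\gamma$, of the middle homology lattices of smooth quiver varieties of $(\tQ,\gamma)$.
\end{thm}

The reason for this formula is geometric. When the exponents $\xi^{[i,j]}_l$ tend to zero, $\fM(\bB)$ degenerates to a smooth symplectic variety $X_0$ with the same homology. The compact subvarieties of half dimension in $X_0$ form a basis of the middle homology. They fall into mutually disjoint clusters, one for each lift which is a root, and a neighbourhood of each cluster looks like a quiver variety of $\tQ$.

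This picture also bears on Boalch's observation \cite{Bo2} that a moduli space with two irregular singular points need not be a quiver variety. Let us call the $i$-th singular point \emph{essentially irregular} if $m_i>1$.

\begin{thm}[see Theorems \ref{notquiver} and \ref{dichotomy}]\label{introB}
Suppose that $\bB$ is generic.
\begin{enumerate}
\item If at least two lifts of $\bB$ are roots, then $X_0$ is not isomorphic, as an algebraic variety, to a quiver variety with generic parameters for any quiver.
\item If the spectral type of $\bB$ is fundamental (Definition \ref{fund}), then every lift is a root. In this case $X_0$ is such a quiver variety if and only if at most one singular point is essentially irregular.
\end{enumerate}
\end{thm}

Let us compare these theorems with earlier work. With at most one essentially irregular point there is only one lift, and Theorem \ref{introA} is known by the papers quoted above. We use \cite{CV} in the proof. The non-emptiness statement is another form of the generic case of \cite{H2}, and our argument does not use the existence part of that paper. When the leading term at every irregular point is regular semisimple, Hausel, Wong and Wyss \cite{HWW} computed the weight polynomial of $\fM(\bB)$, which gives the Betti numbers if their purity conjecture is assumed. Dou\c{c}ot \cite{D} attached diagrams to arbitrary connections, but these may have negative multiplicities and so need not define Kac--Moody algebras. The principle that rigid simple objects of a 2-Calabi--Yau category behave as simple roots appears in the work of Davison, Hennecart and Schlegel Mejia \cite{DHS}. Our proof follows this principle but does not use their theory. The degeneration to $X_0$ is modelled on \cite{CV}.

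Finally let us mention two things which are not proved here. Ramified singular points are not treated. Also, Theorem \ref{introB} concerns the special fibre $X_0$. It shows that the family of moduli spaces is not a family of quiver varieties, but it does not exclude an isomorphism between a single generic fibre and a quiver variety.

\section{A review of quiver varieties}\label{review}

All varieties are complex and reduced. Let $\sQ$ be a finite quiver. We denote by $\epsilon_a$ the basis vectors of $\Z^{\sQ_0}$, and set
\[
(\alpha,\beta):=2\sum_{a\in\sQ_0}\alpha_a\beta_a-\sum_{\rho\in\sQ_1}\left(\alpha_{s(\rho)}\beta_{t(\rho)}+\alpha_{t(\rho)}\beta_{s(\rho)}\right),\qquad p(\alpha):=1-\tfrac12(\alpha,\alpha).
\]
Let $\overline{\sQ}$ be the double quiver. The group $G=\prod_a\mathrm{GL}(\alpha_a,\C)$ acts on $\Rep(\overline{\sQ},\alpha)$ with moment map $\mu(x)=\sum_{\rho\in\sQ_1}[x_\rho,x_{\rho^*}]$. Take $\lambda\in\C^{\sQ_0}$ and $\theta\in\Z^{\sQ_0}$ with $\lambda\cdot\alpha=\theta\cdot\alpha=0$. The \emph{quiver variety} \cite{Nak} is the quotient
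\[
\fM_{\lambda,\theta}(\sQ,\alpha):=\mu^{-1}(\lambda)/\!/_{\theta}\,G
\]
in the sense of King \cite{Ki}. Framed quiver varieties are special cases \cite{C1}.

We call $(\lambda,\theta)$ \emph{generic} if no $\beta$ with $0<\beta<\alpha$ satisfies $\lambda\cdot\beta=\theta\cdot\beta=0$. Then $\fM_{\lambda,\theta}$ is smooth and symplectic of dimension $2p(\alpha)$, or empty. We call $\theta$ generic if $(0,\theta)$ is. In that case $\fM_{0,\theta}$ is connected or empty \cite{C1,BS}. Its \emph{core} $\Lambda_\theta(\sQ,\alpha)$ is the fibre of the projective morphism $\fM_{0,\theta}\to\fM_{0,0}$ over the zero representation.

\begin{thm}[Crawley-Boevey--Van den Bergh {\cite[Proposition 1.2 and \S2.4]{CV}}]\label{CV}
Suppose that $\sQ$ has no loops and $\theta$ is generic. Then the core has pure dimension $p(\alpha)$, it is homotopy equivalent to $\fM_{0,\theta}(\sQ,\alpha)$, and it has exactly $\mult\alpha$ irreducible components.
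\end{thm}

\begin{lem}[Crawley-Boevey {\cite[Lemma 1]{C0}}]\label{ext}
Representations $S,S'$ of $\overline{\sQ}$ with $\mu=0$ satisfy
\[
\dim\Hom(S,S')+\dim\Hom(S',S)\ge(\mathbf{dim}\,S,\mathbf{dim}\,S').
\]
\end{lem}

\begin{thm}[de Cataldo--Migliorini {\cite[\S2.1]{dCM}}]\label{definite}
Let $X\to Y$ be a projective morphism of quasi-projective varieties, with $X$ smooth of dimension $2d$. If a fibre has dimension $d$, then $(-1)^d$ times the intersection matrix of its $d$-dimensional components is positive definite.
\end{thm}

Throughout the paper $t\in\C^\times$ acts by $(x_\rho,x_{\rho^*})\mapsto(x_\rho,tx_{\rho^*})$. The symplectic form has weight one for this action.

\begin{lem}\label{half}
Let $\C^\times$ act on a smooth quasi-projective symplectic variety of dimension $2d$, and suppose that the form has weight one. Then the set of points having a limit as $t\to\infty$ has dimension at most $d$.
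\end{lem}
\begin{proof}
By the Bia\l ynicki-Birula theorem, the points whose limit lies in a given fixed component form a variety whose dimension is the number of non-positive tangent weights along that component. The form pairs the weights $w$ and $1-w$, so this number is $d$.
\end{proof}

\begin{lem}\label{loop}
Suppose that $\theta$ is generic and $\sQ$ has a loop at a vertex of $\supp\alpha$. Then every compact $\C^\times$-invariant subvariety of $\fM_{0,\theta}(\sQ,\alpha)$ has dimension less than $p(\alpha)$.
\end{lem}
\begin{proof}
Adding scalars to the loop and to its reverse changes neither $\mu$ nor the subrepresentations. Hence $\fM_{0,\theta}\cong\C^2\times M$ equivariantly, where $M$ is the symplectic subvariety on which these two maps are traceless. A compact irreducible invariant subvariety lies in $\{\mathrm{pt}\}\times M$, and all its points have limits. Now apply Lemma \ref{half} to $M$.
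\end{proof}

\section{Moduli spaces of meromorphic connections and the lifted quiver}

\subsection{Quivers associated with normal forms}
Let us number the singular points so that $m_0\ge m_i$ for all $i$, and put $I:=\{i\ge1\mid m_i>1\}$. The quiver $\sQ$ of \cite{H2} has the vertices $[i,j]$ for $i\in I\cup\{0\}$, $1\le j\le m_i$, and the leg vertices of Definition \ref{lifted}. Its arrows are the following:
\begin{itemize}
\item one arrow $[0,j]\to[i,j']$ for each $i\in I$ and all $j,j'$;
\item $d_i(j,j')$ arrows $[i,j]\to[i,j']$ for $j<j'$;
\item one arrow $[i,j,k]\to[i,j,k-1]$ for $k\ge2$;
\item one arrow $[i,j,1]\to[i,j]$ if $i\in I\cup\{0\}$, and one arrow $[i,1,1]\to[0,j]$ for each $j$ otherwise.
\end{itemize}
The \emph{spectral type} of $\bB$ is the vector $\alpha$ with $\alpha_a:=n_a$ for $a\in\sQ_0$. We put $d:=p(\alpha)$. The parameter $\lambda(\bB)\in\C^{\sQ_0}$ has the coordinates
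\begin{gather*}
\lambda_{[0,j]}=-\xi_1^{[0,j]}-\sum_{i\notin I\cup\{0\}}\xi_1^{[i,1]},\qquad
\lambda_{[i,j]}=-\xi_1^{[i,j]}\quad(i\in I),\\
\lambda_{[i,j,k]}=\xi_k^{[i,j]}-\xi_{k+1}^{[i,j]}.
\end{gather*}
The vector $\alpha$ belongs to the lattice
\[
\cL:=\Bigl\{\beta\in\Z^{\sQ_0}\Bigm|\sum_j\beta_{[0,j]}=\sum_j\beta_{[i,j]}\text{ for all }i\in I\Bigr\}.
\]
For a representation $x$ of $\overline{\sQ}$ on spaces $V_a$ and for $i\in I$, the arrows of the first kind form a map
\[
x^{(i)}\colon\bigoplus_jV_{[0,j]}\longrightarrow\bigoplus_jV_{[i,j]}.
\]
Let $\cA_\lambda$ be the category of representations with $\mu(x)=\lambda$ for which every $x^{(i)}$ is invertible. Adjoining the inverses as new arrows, we see that $\cA_\lambda$ is the category of finite-dimensional representations of a quiver with relations. Its subobjects are the subrepresentations with dimension vector in $\cL$. Let $Z_\lambda$ be the affine variety of objects of $\cA_\lambda$ in $\Rep(\overline{\sQ},\alpha)$.

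\begin{thm}[Hiroe {\cite[\S4.3]{H2}}]\label{Hiroe}
The space $\fM(\bB)$ is identified with the quotient by $G$ of the set of simple objects in $Z_{\lambda(\bB)}$.
\end{thm}

As in \cite{H2}, we give $\fM(\bB)$ its complex structure by this identification.

\begin{df}\label{generic}
We call $\bB$ \emph{generic} if $\lambda(\bB)\cdot\alpha=0$ and $\lambda(\bB)\cdot\beta\ne0$ for all $\beta\in\cL$ with $0<\beta<\alpha$.
\end{df}

Generic exponents exist if and only if $\alpha$ is indivisible. \emph{From now on we assume that $\alpha$ is indivisible.} Let us fix a generic $\theta$ for $\alpha$. For any $\lambda$ with $\lambda\cdot\alpha=0$ we have a projective morphism
\[
\pi\colon X_\lambda:=Z_\lambda/\!/_\theta\,G\longrightarrow Y_\lambda:=Z_\lambda/\!/G .
\]
By \cite{Ki}, $X_\lambda$ parametrizes the $\theta$-stable objects of $\cA_\lambda$ of dimension vector $\alpha$, and the affine variety $Y_\lambda$ parametrizes the semisimple ones. The group $G/\C^\times$ acts freely on stable objects, so $\mu$ is a submersion onto the traceless elements at these points. Thus $X_\lambda$ is smooth and symplectic of pure dimension $2d$, or empty.

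Taking traces shows that $\lambda\cdot\beta=0$ for the dimension vector $\beta$ of any object of $\cA_\lambda$. Hence for generic $\bB$ every point of $Z_{\lambda(\bB)}$ is simple, and
\begin{equation}\label{ident}
\fM(\bB)=X_{\lambda(\bB)} .
\end{equation}

\subsection{Rigid simple objects}
For $\bj\in\cJ$ set $\epsilon_{\bj}:=\sum_{i\in I\cup\{0\}}\epsilon_{[i,j_i]}$. Then $\epsilon_a\in\cL$ is defined for every vertex $a$ of $\tQ$. Let $c_a$ be the basis vectors of $\Z^{\tQ_0}$, and define
\[
\Xi\colon\Z^{\tQ_0}\longrightarrow\cL,\qquad c_a\longmapsto\epsilon_a .
\]
Counting arrows shows that $\Xi$ preserves the bilinear forms, see \cite[\S6.1]{H2}. A \emph{lift} of $\beta\in\cL$ is a non-negative vector $\gamma$ with $\Xi(\gamma)=\beta$. The lifts of $\alpha$ are the lifts of $\bB$. Every non-negative $\beta\in\cL$ has a lift, as one sees by subtracting vectors $\epsilon_a$ one at a time, and it has only finitely many.

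For each $a\in\tQ_0$ there is a simple object $S_a$ of $\cA_0$ with dimension vector $\epsilon_a$. If $a$ is a leg vertex, all its maps are zero. If $a=\bj$, the arrows $[0,j_0]\to[i,j_i]$ act by $1$ and all other arrows act by $0$.

\begin{lem}\label{rigid}
A simple object $S$ of $\cA_0$ with $p(\mathbf{dim}\,S)\le0$ is isomorphic to some $S_a$.
\end{lem}
\begin{proof}
Let $\gamma$ be a lift of $\beta:=\mathbf{dim}\,S$. Since $\sum_a\gamma_a(\beta,\epsilon_a)=(\beta,\beta)>0$, we have $(\beta,\epsilon_a)>0$ for some $a$. By Lemma \ref{ext} there is a non-zero morphism from $S$ to $S_a$ or from $S_a$ to $S$. It is an isomorphism because both objects are simple in the abelian category $\cA_0$.
\end{proof}

A lift $\gamma$ of $\alpha$ determines the point
\[
z_\gamma:=\Bigl[\bigoplus_aS_a^{\oplus\gamma_a}\Bigr]\in Y_0 .
\]
These points are distinct, and they are fixed by $\C^\times$.

\subsection{Local structure}
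The function $\prod_{i\in I}\det x^{(i)}$ is a semi-invariant of some weight $\theta_0$, and $Y_0$ is the affine open subset of $\fM_{0,\theta_0}(\sQ,\alpha)$ where it does not vanish. So we can apply the slice theorem for quiver varieties.

Let $z\in Y_0$ be given by $T_1^{\oplus e_1}\oplus\cdots\oplus T_l^{\oplus e_l}$, where the $T_k$ are pairwise non-isomorphic simple objects with dimension vectors $\beta_k$. Let $\sQ_z$ be a quiver with vertices $1,\ldots,l$, with $p(\beta_k)$ loops at $k$, and with $-(\beta_k,\beta_{k'})$ edges between $k\ne k'$. Put $e:=(e_k)$ and $\theta_z:=(\theta\cdot\beta_k)_k$. Then $p(e)=d$, and $\theta_z$ is generic for $e$.

\begin{thm}[{\cite[\S4]{C3}, \cite[Theorem 3.3]{BS}, \cite[\S3]{BC}}]\label{slice}
Over analytic neighbourhoods of $z$ and of $0$, the morphism $\pi\colon X_0\to Y_0$ is isomorphic to
\[
\fM_{0,\theta_z}(\sQ_z,e)\longrightarrow\fM_{0,0}(\sQ_z,e).
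\]
In particular $\pi^{-1}(z)\cong\Lambda_{\theta_z}(\sQ_z,e)$.
\end{thm}

The statement for the bases is in \cite{C3,BS}, and the statement for the morphisms is written out in \cite{BC} with a framing vertex. The framing plays no role here. The comparison maps in \cite{C3,BS} are equivariant and are pulled back from \'etale maps of the affine quotients, so they commute with taking the quotient for any character.

\section{Degeneration of the exponents}\label{degeneration}

Fix $\lambda$ with $\lambda\cdot\alpha=0$, and put
\[
\mathcal{Z}:=\{(x,s)\mid s\in\C,\ x\in Z_{s\lambda}\},\qquad
\pi\colon\cX:=\mathcal{Z}/\!/_\theta\,G\longrightarrow\cY:=\mathcal{Z}/\!/G .
\]
The function $s\colon\cX\to\C$ is a smooth morphism with fibres $X_{s\lambda}$. Giving $s$ weight one, we extend the action of $\C^\times$ to $\cX$ and $\cY$. Then $\cX\setminus X_0\cong\C^\times\times X_\lambda$. The ring $\C[\cY]$ is non-negatively graded, so the action on $\cY$ extends to $t=0$. Let us define
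\[
\Lambda:=\pi^{-1}\bigl(\cY^{\C^\times}\bigr)\subset X_0 .
\]
In contrast with the core of a quiver variety, $\Lambda$ need not be compact.

\begin{prop}\label{transfer}
The inclusions $\Lambda\subset X_0\subset\cX\supset X_\lambda$ induce isomorphisms on integral homology. The resulting isomorphism $H_{2d}(X_0,\Z)\cong H_{2d}(X_\lambda,\Z)$ preserves the intersection forms.
\end{prop}
\begin{proof}
Choose an open neighbourhood $U$ of $\Lambda$ in $\cX$ which deformation retracts onto $\Lambda$. Since $\pi$ is proper, $\pi(\cX\setminus U)$ is closed, and it does not meet $\cY^{\C^\times}$. Hence any compact $K\subset\cX$ satisfies $tK\subset U$ for small $t>0$. Applying this to cycles shows that $H_*(\Lambda)\to H_*(\cX)$ is surjective. Applying it to a chain which bounds a cycle of the invariant set $\Lambda$ shows that the map is injective. The same argument works with $X_0$ in place of $\cX$. Thus $H^*(\cX)\to H^*(X_0)$ is also an isomorphism.

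Next let $u\in H^1(\cX\setminus X_0)$ be the pull-back by $s$ of a generator of $H^1(\C^\times)$. In the Gysin sequence
\[
\cdots\to H^k(\cX)\to H^k(\cX\setminus X_0)\xrightarrow{\ \mathrm{res}\ }H^{k-1}(X_0)\to\cdots
\]
we have $\mathrm{res}(u\cup a)=\pm a|_{X_0}$ for $a\in H^*(\cX)$. Therefore $\mathrm{res}$ is surjective in all degrees, and
\[
H^*(\cX)\otimes\Z[u]/(u^2)\longrightarrow H^*(\cX\setminus X_0)=H^*(X_\lambda)\otimes\Z[u]/(u^2)
\]
is an isomorphism of $\Z[u]/(u^2)$-modules. Reducing modulo $u$, we find that $H^*(\cX)\to H^*(X_\lambda)$ is an isomorphism. All groups are finitely generated, so the same holds in homology.

Finally, represent two classes by cycles in a relatively compact open set $W\subset X_0$. Lift the vector field $\partial/\partial\,\mathrm{Re}\,s$ to $\cX$, follow its flow for a short time $\tau>0$, and then apply $\tau^{-1}\in\C^\times$. This gives an orientation-preserving open embedding $W\to X_\lambda$ which is homotopic in $\cX$ to the inclusion. Such an embedding preserves intersection numbers.
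\end{proof}

\begin{prop}\label{basis}
We have $\dim\Lambda\le d$. The compact $d$-dimensional irreducible components of $\Lambda$ form a basis of $H_{2d}(X_0,\Z)$.
\end{prop}
\begin{proof}
The orbit of a point of $\Lambda$ stays in one projective fibre of $\pi$, so it has a limit as $t\to\infty$. Thus $\dim\Lambda\le d$ by Lemma \ref{half}. Let us triangulate $\Lambda$ compatibly with its components. There are no simplices of dimension greater than $2d$, so $H_{2d}(\Lambda,\Z)$ is the group of finite $2d$-cycles. The group of locally finite $2d$-cycles is free on the $d$-dimensional irreducible components. A combination of these components is a finite chain exactly when only compact ones occur. Now use Proposition \ref{transfer}.
\end{proof}

\begin{rem}\label{ordinary}
The two proofs use neither the shape of $\sQ$ nor the presence of the invertibility conditions. They apply equally to $\fM_{\lambda,\theta}(\sQ',\alpha')$ for any quiver $\sQ'$ and any generic $\theta$.
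\end{rem}

\section{Middle homology and root multiplicities}

For a lift $\gamma$ of $\alpha$, the parameter $\tilde\theta:=(\theta\cdot\epsilon_a)_{a\in\tQ_0}$ is generic for $\gamma$, and $p(\gamma)=d$.

\begin{prop}\label{clusters}
Let $z\in Y_0$.
\begin{enumerate}
\item If $z=z_\gamma$, then $\pi^{-1}(z)\cong\Lambda_{\tilde\theta}(\tQ,\gamma)$. This fibre has pure dimension $d$ and has $\mult\gamma$ irreducible components.
\item If $z$ is none of the points $z_\gamma$, then $\pi^{-1}(z)$ is empty or has dimension less than $d$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\Xi$ preserves the bilinear forms, $\sQ_{z_\gamma}$ is, up to orientation, the full subquiver of $\tQ$ on $\supp\gamma$. So (1) follows from Theorems \ref{slice} and \ref{CV}. In case (2), Lemma \ref{rigid} shows that some simple summand has $p(\beta_k)>0$. Then $\sQ_z$ has a loop, and Lemma \ref{loop} applies to its core.
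\end{proof}

We are now ready to prove the main theorem. By \eqref{ident} it applies in particular to $\fM(\bB)$ for generic $\bB$.

\begin{thm}\label{main}
Suppose that $\alpha$ is indivisible. For every $\lambda$ with $\lambda\cdot\alpha=0$ there is an isometry
\[
H_{2d}(X_\lambda,\Z)\cong\bigoplus_{\gamma\text{ a lift of }\alpha}H_{2d}\bigl(\fM_{0,\tilde\theta}(\tQ,\gamma),\Z\bigr),
\]
where the sum is orthogonal. The summand for $\gamma$ is free of rank $\mult\gamma$, and the intersection form is definite of sign $(-1)^d$.
\end{thm}
\begin{proof}
By Proposition \ref{transfer} we may assume $\lambda=0$. As $Y_0$ is affine, any compact irreducible subvariety of $X_0$ lies in a fibre of $\pi$. Hence by Proposition \ref{clusters} the compact irreducible $d$-dimensional subvarieties of $X_0$ are exactly the components of the fibres $\pi^{-1}(z_\gamma)$. These fibres lie in $\Lambda$, because the points $z_\gamma$ are fixed. By Proposition \ref{basis} their components form a basis of $H_{2d}(X_0,\Z)$.

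Different lifts give disjoint fibres, hence orthogonal sublattices. Intersection numbers of components of $\pi^{-1}(z_\gamma)$ can be computed in any neighbourhood of this fibre. By Theorem \ref{slice} they agree with those of the core in $\fM_{0,\tilde\theta}(\tQ,\gamma)$. Theorem \ref{CV} now gives the isometry and the ranks, and Theorem \ref{definite} gives the sign.
\end{proof}

\begin{cor}\label{nonempty}
For generic $\bB$ the following are equivalent:
\begin{enumerate}
\item $\fM(\bB)\ne\emptyset$;
\item some lift of $\bB$ is a root of $\tQ$;
\item $H_{2d}(\fM(\bB),\Z)\ne0$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{main} it remains to show that (1) implies (2). Assume (1). Then $X_0\ne\emptyset$ by Proposition \ref{transfer}. Choose a point $z$ of the closed set $\pi(X_0)$ with the largest number of simple summands, counted with multiplicity.

Suppose that a summand $T$, of dimension vector $\beta$, is none of the $S_a$. Then $p(\beta)>0$ by Lemma \ref{rigid}. The variety $Y(\beta)$ of semisimple objects of $\cA_0$ of dimension vector $\beta$ is open in $\fM_{0,\theta_0}(\sQ,\beta)$, which is irreducible by \cite[Theorem 1.2]{BS}. Replacing every copy of $T$ by a general simple $T'\in Y(\beta)$ does not change $(\sQ_z,e,\theta_z)$. By Theorem \ref{slice} the new point still lies in $\pi(X_0)$. Since $\pi(X_0)$ is closed, we may then replace $T$ by any point of $Y(\beta)$, for instance by $\bigoplus_aS_a^{\oplus\eta_a}$ for a lift $\eta$ of $\beta$. This object has at least two summands because $p(\beta)>0$, which contradicts the choice of $z$.

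Hence $z=z_\gamma$ for some $\gamma$. The fibre over it is non-empty, so $\mult\gamma>0$ by Proposition \ref{clusters}.
\end{proof}

\begin{exa}
Let $n=2$. Suppose that $h\ge2$ points have $m_i=2$, and that there are $k$ further points, which are Fuchsian with distinct eigenvalues. The lifts correspond to the $2^{h-1}$ pairs of opposite vertices of the cube $\cJ$. Each lift takes the value $1$ on such a pair, which is joined by edges, and on $k$ mutually non-adjacent leg vertices joined to both. Let $E,E',F_1,\ldots,F_k$ be the corresponding Chevalley generators. The root space has the basis
\[
\Bigl[\prod_{l\in S}\mathrm{ad}F_l\cdot E,\ \prod_{l\notin S}\mathrm{ad}F_l\cdot E'\Bigr]\qquad(S\subset\{1,\ldots,k\}).
\]
Thus the middle Betti number is $2^{h+k-1}$, whatever the orders of the poles.

For two double poles and $k=0$ we obtain the third Painlev\'e equation. Here $\tQ$ is a disjoint union of two diagrams of type $A_1^{(1)}$, the lifts are the two null roots, and the lattice is $A_1\oplus A_1$ up to sign.
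\end{exa}

\begin{rem}
Suppose that $\fM(\bB)$ is an open subset of a complete Riemannian manifold, oriented compatibly, such as a complete hyperk\"ahler moduli space of Biquard and Boalch \cite{BB}. By definiteness, our cycles stay independent in the image of compactly supported cohomology in ordinary cohomology. This image embeds in the space of $L^2$ harmonic forms \cite{SS}. Hence there are at least $\sum_\gamma\mult\gamma$ independent $L^2$ harmonic forms of middle degree.
\end{rem}

\section{Comparison with quiver varieties}

\subsection{An obstruction}
We shall use two more known results.

\smallskip
\noindent(a) Let $M_0=\fM_{0,\theta'}(\sQ',\alpha')$ be non-empty, where $\sQ'$ has no oriented cycles and $\theta'$ is generic. It is a conical symplectic resolution for our action of $\C^\times$. A $\C^\times$-equivariant Poisson deformation of $M_0$ over a line of weight one is determined by its period $\kappa\in H^2(M_0,\C)$. In particular it is trivial if $\kappa=0$. See \cite{Nam} and \cite[\S2]{L2}. For the family $\fM_{s\lambda',\theta'}$, the period is the class of the symplectic form of the fibre $s=1$. By the Duistermaat--Heckman formula it is a complex linear combination of Chern classes of algebraic line bundles on the total space \cite[\S3]{L1}.

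\smallskip
\noindent(b) A line bundle $N$ on an irreducible projective variety of dimension $d\ge1$ with ample class $h$ is numerically trivial if $N\cdot h^{d-1}=0$ and, when $d\ge2$, also $N^2\cdot h^{d-2}=0$. A numerically trivial line bundle on any projective variety has a power algebraically equivalent to zero. See \cite[Theorem 9.6.3]{Kl}.

\begin{thm}\label{notquiver}
Suppose that $\alpha$ is indivisible and has at least two lifts which are roots. Then $X_0$ is not isomorphic, as an algebraic variety, to any $\fM_{\lambda',\theta'}(\sQ',\alpha')$ with $(\lambda',\theta')$ generic.
\end{thm}
\begin{proof}
By the proof of Theorem \ref{main}, $X_0$ has the following two properties.
\begin{itemize}
\item[(i)] The group $H_{2d}(X_0,\Z)$ is non-zero and is spanned by compact subvarieties.
\item[(ii)] The union of all compact irreducible $d$-dimensional subvarieties of $X_0$ is disconnected.
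\end{itemize}
Suppose that $X_0\cong M:=\fM_{\lambda',\theta'}(\sQ',\alpha')$. We may assume that $\alpha'$ has full support. Replacing $\theta'$ by a small perturbation of a large multiple does not change $M$, so we may also assume that $\theta'$ is generic. Put $M_0:=\fM_{0,\theta'}(\sQ',\alpha')$. By Remark \ref{ordinary}, the inclusions of $M$ and $M_0$ into the total space of the family identify their homology and their cohomology, compatibly with cap products. As $M_0$ is connected, (ii) forces $d\ge1$.

By (i) and Proposition \ref{basis}, $M_0$ contains a compact invariant subvariety of dimension $d$. So $\sQ'$ has no loops, by Lemma \ref{loop}. The varieties do not depend on the orientation, and we choose one without oriented cycles. Let $\Lambda'$ be the core of $M_0$. By Theorem \ref{CV} it is connected and of pure dimension $d$.

We claim that the period $\kappa$ vanishes. Let $C\subset M$ be a compact irreducible subvariety. By (a), the pull-back of $\kappa$ to a resolution of $C$ has Hodge type $(1,1)$, and it is also represented by a holomorphic two-form. Hence it is zero, and $\kappa\cap[C]=0$. By (i), $\kappa$ annihilates $H_{2d}(M)=H_{2d}(M_0)$. This is a linear condition defined over $\mathbb{Q}$. So $\kappa$ is a complex linear combination of classes $c_1(N)$, where each $N$ is an algebraic line bundle on the total space and $c_1(N)$ annihilates $H_{2d}(M_0,\mathbb{Q})$. By the first part of (b), each such $N$ is numerically trivial on every component of $\Lambda'$. By the second part, $c_1(N)$ vanishes in $H^2(\Lambda',\mathbb{Q})=H^2(M_0,\mathbb{Q})$. This proves the claim.

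Now (a) gives $X_0\cong M\cong M_0$. Let $C\subset M_0$ be a compact irreducible subvariety of dimension $d$ which is not contained in $\Lambda'$. It is contracted to a point of $\fM_{0,0}(\sQ',\alpha')$, so it is disjoint from $\Lambda'$. Then $[C]$ is orthogonal to all of $H_{2d}(M_0,\Z)$, and it is zero by Theorem \ref{definite}. This is impossible, since $C$ has positive degree with respect to an ample bundle. Therefore the union in (ii) is the connected set $\Lambda'$, a contradiction.
\end{proof}

\subsection{Fundamental spectral types}

\begin{df}\label{fund}
We call $\alpha$ \emph{fundamental} if $(\alpha,\epsilon_a)\le0$ for every $a\in\tQ_0$.
\end{df}

These are the spectral types at which the reduction by middle convolutions and reorderings of exponents stops in the non-rigid case \cite[\S7]{H2}. The next lemma is a variant of the connectedness result of \cite[\S6.1]{H2}, which concerns particular lifts.

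\begin{lem}\label{connected}
If $\alpha$ is fundamental and indivisible, then every lift $\gamma$ of $\alpha$ is a root.
\end{lem}
\begin{proof}
We have $(\gamma,c_a)=(\alpha,\epsilon_a)\le0$ for all $a$. By \cite[Lemma 5.3]{Kac} it suffices to show that $\supp\gamma$ is connected. The inequalities show that no connected component of $\supp\gamma$ is a Dynkin diagram of type $A$. In particular every component meets $\cJ$.

Suppose that $\gamma=\gamma'+\gamma''$, where the supports are non-empty, disjoint and not joined by any edge. Put $\cJ':=\cJ\cap\supp\gamma'$ and $\cJ'':=\cJ\cap\supp\gamma''$. By Definition \ref{lifted}, any $\bj\in\cJ'$ and $\bk\in\cJ''$ differ in exactly one coordinate $i=i(\bj,\bk)$, and $d_i(j_i,k_i)=0$.

First suppose that $i(\bj,\bk)=i$ is constant. Then all elements of $\cJ'\cup\cJ''$ agree outside the coordinate $i$. The inequality
\[
d_i(j,j')\le\max\{d_i(j,k),d_i(k,j')\}
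\]
shows that no two of them are joined. A leg vertex at a point other than $i$ which is adjacent to one of them is adjacent to all of them, so it is not in $\supp\gamma$. Thus every component of $\supp\gamma$ is of type $A$, a contradiction.

Otherwise, after exchanging $\gamma'$ and $\gamma''$ if necessary, there are $\bj,\bj'\in\cJ'$ and $\bk\in\cJ''$ with $i(\bj,\bk)\ne i(\bj',\bk)$. Then $\bj$ and $\bj'$ are opposite corners of a rectangle in $\cJ$ with a third corner $\bk$. If $\bk'$ is the fourth corner, then $\cJ''\subset\{\bk,\bk'\}$. A leg vertex adjacent to $\bk$ or $\bk'$ is also adjacent to $\bj$ or $\bj'$, so it is not in $\supp\gamma$. As type $A$ is excluded, $\supp\gamma''=\{\bk,\bk'\}$. These two vertices are joined by two edges, so the inequalities give $\gamma''=b''(c_{\bk}+c_{\bk'})$. The same argument with $\gamma'$ and $\gamma''$ exchanged gives $\gamma'=b'(c_{\bj}+c_{\bj'})$. Since $\epsilon_{\bj}+\epsilon_{\bj'}=\epsilon_{\bk}+\epsilon_{\bk'}$, we obtain
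\[
\alpha=(b'+b'')(\epsilon_{\bj}+\epsilon_{\bj'}),
\]
which contradicts the indivisibility of $\alpha$.
\end{proof}

\begin{thm}\label{dichotomy}
Suppose that $\alpha$ is fundamental and indivisible. Then $X_0$ is isomorphic to a quiver variety with generic parameters if and only if $m_i>1$ for at most one $i$.
\end{thm}
\begin{proof}
If $m_i>1$ for at most one $i$, then $I=\emptyset$ and $X_0=\fM_{0,\theta}(\sQ,\alpha)$.

Suppose that $m_i>1$ and $m_{i'}>1$ with $i\ne i'$, and take a lift $\gamma$. On $\cJ\cap\supp\gamma$ neither the $i$-th nor the $i'$-th coordinate is constant. Hence this set contains $\bj,\bj'$ which differ in both coordinates. Let $\bk,\bk'$ be obtained from $\bj,\bj'$ by exchanging their $i$-th coordinates. Then $\gamma-c_{\bj}-c_{\bj'}+c_{\bk}+c_{\bk'}$ is a second lift. Both lifts are roots by Lemma \ref{connected}, and Theorem \ref{notquiver} applies.
\end{proof}

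\end{document}
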